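# Nonlinear vibrations of black holes in f(R) gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** At linear order, a Schwarzschild black hole in $f(R)$ gravity carries the tensor modes of General Relativity and a scalar mode of squared mass $f'(0)/3f''(0)$. When $f''(0)=0$ the scalar mode drops out of the linearised equations and is said to be strongly coupled. We determine its fate in the full theory, without any symmetry assumption. We prove that a smooth theory with $f(0)=0$ has exactly the same asymptotically flat $C^4$ vacuum solutions as General Relativity if and only if $f'(0)\neq0$ and $f''(0)=0$. In these theories the reduction of black hole perturbations to those of General Relativity therefore holds at finite amplitude. The proof rests on a local estimate which also applies to an open set of theories with $f''(0)\ne0$. There it bounds the mean amplitude of small scalar oscillations by a multiple of $|f''(0)|$. Spherically symmetric solutions show that this bound and the regularity thresholds are sharp.

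## 1 Introduction

The vibrations of a black hole test the field equations of gravity in the strong-field regime. In General Relativity (GR), linear perturbations of the Schwarzschild solution are governed by the Regge–Wheeler and Zerilli equations [1, 2], which Clarkson and Barrett [3] combined into one covariant wave equation. Among the extensions of GR, $f(R)$ gravity is of particular interest because it is used to model both inflation [4] and late-time acceleration [5, 6].

Nzioki, Goswami and Dunsby [7] carried the covariant analysis over to theories with $f(0)=0$ and $f'(0)\neq0$. They found that linear perturbations of Schwarzschild obey two closed equations: the Regge–Wheeler equation of GR, and a massive wave equation for the Ricci scalar. The black hole is linearly stable when $f'(0)f''(0)>0$, in agreement with [8]. Later work treated the Weyl variables [9], the Kerr background [10], and the scalar spectra in Bondi–Sachs coordinates [11].

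These results are linear, and their scalar sector requires $f''(0)\neq0$. If $f''(0)=0$, the linearised trace equation merely sets $\delta R=0$ [11]. Casado-Turrión, de la Cruz-Dombriz and Dobado [12] showed that the scalar is then missing from the linear spectrum of maximally symmetric backgrounds, and interpreted this as strong coupling. Hamiltonian studies of degenerate backgrounds appear in [13, 14], and a zero of $f''$ is known to produce weak singularities in homogeneous cosmology [15]. This leaves open whether the missing mode returns at finite amplitude. The no-hair theorems [16–18] do not decide the question because they assume stationarity, and the Birkhoff theorem of [19] assumes $R=0$.

In this paper we answer that question for the exact field equations. We obtain the following.

- If $f''(0)=0\neq f'(0)$, every connected asymptotically flat $C^4$ vacuum solution is Ricci-flat, however large or asymmetric it is. No other smooth theory with $f(0)=0$ has this property (Theorem 3).
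- In the same theories, a connected $C^4$ solution is Ricci-flat as soon as $R$ vanishes to second order at a single point (Theorem 2).
- Near any zero of $f''$ at which $f'\neq0$, the Ricci scalar obeys a local nonlinear estimate (Theorem 1). It limits the amplitude of the scalar mode in an open set of theories that are linearly stable according to [7] (Corollary 1).

The first result covers $R+aR^n$ and the Hu–Sawicki models [5] for integers $n\ge3$. It also covers Tsujikawa's model $R-\lambda R_s\tanh(R/R_s)$ with $\lambda\neq1$ [6].

Our method borrows the test-function technique of Mitidieri and Pohozaev [20], De Giorgi's iteration [21], and the idea of a dead core from sublinear elliptic equations [22]. Two observations make these tools work for a wave equation. The trace equation can be truncated at a zero of $f''$ without producing a surface term. In addition, the full field equations imply an elliptic equation for $f'(R)$.

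Section 2 gives the field equations. Section 3 specifies the class of solutions and proves an iteration lemma. Section 4 contains the nonlinear estimates, and Section 5 applies them to black holes. Section 6 constructs the solutions that show sharpness, and Section 7 discusses the results.

We use signature $(-+++)$, set $8\pi G=c=1$ and fix a unit of length. The symbol $B_\rho$ denotes a four-dimensional Euclidean coordinate ball of radius $\rho$, and $[x]_+=\max(x,0)$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

## 2 f(R) gravity

### 2.1 Field equations

With $F=f'(R)$, the action $\frac12\int f(R)\sqrt{-g}\,d^4x$ gives the vacuum equations
$$
FR_{ab}-\tfrac12 f g_{ab}-\nabla_a\nabla_bF+g_{ab}\Box F=0 . \tag{2.1}
$$
Their trace is
$$
3\Box F=P(R),\qquad P(R)\equiv 2f(R)-Rf'(R). \tag{2.2}
$$
Suppose that $R$ equals a constant $R_c$ on an open set, with $f'(R_c)\neq0$. Then $P(R_c)=0$, and (2.1) reduces to $R_{ab}=\frac14R_cg_{ab}$. To prove that a solution is Einstein, it is therefore enough to control $R$.

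### 2.2 The Einstein frame

We use the standard conformal transformation [16] only to construct examples. Let $\chi$ be a continuous function with $F=f'(\chi)>0$, and set
$$
\varphi=\sqrt{\tfrac32}\,\log F,\qquad V=\frac{\chi F-f(\chi)}{2F^2},\qquad W=\frac{P(\chi)}{\sqrt6\,F^2}. \tag{2.3}
$$
Wherever $\chi\mapsto\varphi$ is invertible, $dV/d\varphi=W$. Suppose that $\hat g$ and $\varphi$ are $C^2$ and satisfy
$$
\hat R_{ab}=\partial_a\varphi\,\partial_b\varphi+V\hat g_{ab},\qquad \hat\Box\varphi=W . \tag{2.4}
$$
In terms of $g=\hat g/F$ these equations read
$$
FR_{ab}-\nabla_a\nabla_bF-\tfrac12g_{ab}\Box F=\tfrac12(\chi F-f)g_{ab},\qquad 3\Box F=P(\chi).
$$
The trace of the first, combined with the second, gives $R=\chi$. Equation (2.1) follows.

## 3 Formalism

### 3.1 Hypotheses

By a *solution* we mean a $C^2$ Lorentzian metric for which $F$ is $C^2$ and (2.1) holds pointwise. When $f\in C^3$, this includes every $C^4$ metric satisfying (2.1).

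We work near a value $R_c$ at which $f'$ is flat.

**(H)** The function $f$ is $C^1$, and there are constants $k>1$ and $A\ge2$ such that $|R_c|+|f(R_c)|\le A$ and
$$
|f'(R)-1|\le A|R-R_c|^k\qquad\text{for }|R-R_c|\le1/A .
$$

Multiplying $f$ by a constant does not change (2.1). Hence any $f\in C^3$ with $f''(R_c)=0\ne f'(R_c)$ can be normalised to satisfy (H) with $k=2$. We do not assume that $P(R_c)=0$.

From the definition of $P$,
$$
P(R)-P(R_c)-(R-R_c)=2\int_{R_c}^R(f'-1)-R\,\big(f'(R)-1\big).
$$
The right-hand side is $O(|R-R_c|^k)$. So there is $\epsilon_0=\epsilon_0(k,A)\in(0,1/A]$ such that
$$
|P(R)-P(R_c)-(R-R_c)|\le\tfrac12|R-R_c|\qquad\text{for }|R-R_c|\le\epsilon_0 . \tag{3.1}
$$

We impose two conditions on the solution.

**(B)** On a ball $B_\rho$ with $\rho\le1$, the components $g_{ab}$, $g^{ab}$ and $\partial_cg_{ab}$ are bounded in absolute value by $K$.

**(N)** The gradient of $F$ vanishes at every point where $R=R_c$.

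Condition (N) is automatic in two cases.

1. *$R$ is locally Hölder continuous with exponent $\nu>1/k$.* Near a point $x_0$ with $R(x_0)=R_c$ we then have $F-1=O(|x-x_0|^{k\nu})$ with $k\nu>1$. This covers every $C^3$ metric.
2. *$f'$ has a local extremum at $R_c$*, as it does when $f''(R_c)=0\ne f'''(R_c)$. Then $F$ has a local extremum wherever $R=R_c$, and no extra regularity is needed.

### 3.2 An iteration lemma

Throughout, $\gamma=(k-1)/2k$, so that $1-1/k=2\gamma$.

**Lemma 1.** *Let $0<\alpha\le1$, $\Lambda>0$, $b\ge0$ and $0<m\le H$. Suppose that a function $w$ on $B_\rho$ satisfies*
$$
|w|\le m,\qquad |w(x)-w(y)|\le H\,(|x-y|/\rho)^\alpha,
$$
*and that on concentric balls*
$$
\int_{B_{\sigma-\ell}}|w|^{1/k}\le\frac{\Lambda}{\ell^2}\int_{B_\sigma}|w|+b\rho^4\qquad(0<\ell<\sigma\le\rho). \tag{3.2}
$$
*There is a constant $C_*=C_*(k,\alpha,\Lambda)$ such that, if $\rho\ge C_*m^\gamma\log(2H/m)$, then*
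$$
\int_{B_{\rho/2}}|w|^{1/k}\le4b\rho^4 .
$$

*Proof.* Let $\kappa$ be the volume of the unit ball, and put
$$
J(\sigma)=\rho^{-4}\int_{B_\sigma}|w|^{1/k},\qquad J_j=2^{-j}\kappa\, m^{1/k},\qquad \theta=\Big(\frac1k+\frac4\alpha\Big)^{-1}<\frac14 .
$$

We first bound $w$ in terms of $J$. Let $\sigma\ge\rho/2$, let $x\in B_\sigma$, and suppose $h=|w(x)|>0$. Then $|w|\ge h/2$ within the distance $d=\rho(h/2H)^{1/\alpha}\le\rho/2$ of $x$. The part of that neighbourhood inside $B_\sigma$ contains a ball of radius $d/2$. Hence
$$
J(\sigma)\ge\frac{\kappa}{16}H^{1/k}\Big(\frac h{2H}\Big)^{1/\theta}.
$$
Since $m\le H$ and $16^\theta<2$, it follows that
$$
J(\sigma)\le J_j\quad\Longrightarrow\quad\sup_{B_\sigma}|w|\le m_j\equiv\min\big(m,\,4H2^{-j\theta}\big). \tag{3.3}
$$

Now define $\ell_j=2\Lambda^{1/2}m_j^\gamma$, $\sigma_0=\rho$ and $\sigma_{j+1}=\sigma_j-\ell_j$. At most $1+\theta^{-1}\log_2(4H/m)$ of the $m_j$ equal $m$, and the rest decrease geometrically. For a suitable $C_*$ we therefore have
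$$
\sum_j\ell_j\le\tfrac12C_*m^\gamma\log(2H/m)\le\rho/2 ,
$$
so every $\sigma_j$ is at least $\rho/2$.

Clearly $J(\sigma_0)\le J_0$. Suppose that $J(\sigma_j)\le J_j$ and $J_j\ge4b$. By (3.3), $|w|\le m_j^{2\gamma}|w|^{1/k}$ on $B_{\sigma_j}$, and (3.2) gives
$$
J(\sigma_{j+1})\le\Lambda\ell_j^{-2}m_j^{2\gamma}J_j+b\le\tfrac14J_j+\tfrac14J_j=J_{j+1}.
$$
If $b>0$, we stop at the first $j$ with $J_j<4b$ and obtain $J(\rho/2)<4b$. If $b=0$, the induction never stops and $J(\rho/2)=0$. ∎

## 4 Perturbations around a Schwarzschild black hole

### 4.1 Linearised field equations

If $f(0)=0$, every Ricci-flat metric solves (2.1). Linearising about such a metric gives
$$
f'(0)\,\delta G_{ab}+f''(0)\,(g_{ab}\Box-\nabla_a\nabla_b)\,\delta R=0 .
$$
On a Schwarzschild background of mass $M$, the master variables of [7] obey $(\partial_t^2-\partial_{r_*}^2+\mathcal V)\Psi=0$, where $r_*$ is the tortoise coordinate. The tensor and scalar potentials are
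$$
\mathcal V_{\mathsf T}=\Big(1-\frac{2M}r\Big)\Big[\frac{l(l+1)}{r^2}-\frac{6M}{r^3}\Big],\qquad
\mathcal V_{\mathsf S}=\Big(1-\frac{2M}r\Big)\Big[\frac{l(l+1)}{r^2}+\frac{2M}{r^3}+U^2\Big],
$$
with $U^2=f'(0)/3f''(0)$. The scalar equation results from replacing $F-f'(0)$ by $f''(0)R$ in (2.2). This replacement fails once $|R|$ is comparable to the distance from $0$ to a zero of $f''$. From here on we make no approximation.

### 4.2 The nonlinear estimate

**Theorem 1.** *Assume (H). For every $K$ there is a constant $C=C(k,A,K)$ with the following property. Let $g$ be a solution satisfying (B) and (N) on $B_\rho$. Suppose that $|R-R_c|\le\epsilon\le\epsilon_0$ on $B_\rho$, and that*
$$
\rho\ge C\,\epsilon^{(k-1)/2}\log(1/\epsilon). \tag{4.1}
$$
*Then, for both choices of sign,*
$$
\int_{B_{\rho/8}}\big[\pm(R-R_c)\big]_+\,d^4x\le C\rho^4\,\big[\mp P(R_c)\big]_+ . \tag{4.2}
$$
*In particular, if $P(R_c)=0$, then $R_{ab}=\frac14R_cg_{ab}$ on $B_{\rho/8}$.*

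The constant does not depend on any bound for the Riemann tensor or for derivatives of $R$.

*Proof. Step 1: an elliptic equation for $F$.* Equations (2.1) and (2.2) determine the whole Hessian of $F$:
$$
\nabla_a\nabla_bF=FR_{ab}+\big(\tfrac13P-\tfrac12f\big)g_{ab}.
$$
We contract this with the Euclidean $\delta^{ab}$ of the chart. The coordinate formula for the Ricci tensor gives $\delta^{ab}R_{ab}=\partial_cX^c+Q$, where $Q$ is quadratic in the Christoffel symbols and
$$
X^c=Z^c-\delta^{cb}\Gamma^d_{db},\qquad Z^c=\delta^{ab}\Gamma^c_{ab}.
$$
Therefore
$$
\partial_c\big(\delta^{cd}\partial_dF-X^cF\big)+(X^c-Z^c)\,\partial_cF-QF=\big(\tfrac13P-\tfrac12f\big)\delta^{ab}g_{ab}. \tag{4.3}
$$
We regard (4.3) as a linear elliptic equation for $F$. Its coefficients, its right-hand side and $F$ itself are bounded in terms of $A$ and $K$. These bounds persist when $B_\rho$ is rescaled to the unit ball, because $\rho\le1$.

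A bounded solution of a uniformly elliptic equation in divergence form, with bounded coefficients and source, is Hölder continuous in the interior. The exponent and the Hölder norm depend only on those bounds [23, Theorem 8.24]. Thus there are $\alpha\in(0,1]$ and $H_0$, depending only on $A$ and $K$, such that
$$
|F(x)-F(y)|\le H_0\,(|x-y|/\rho)^\alpha\qquad(x,y\in B_{\rho/2}). \tag{4.4}
$$

*Step 2: truncation.* Fix a sign $s=\pm1$ and define
$$
\Omega=\{s(R-R_c)>0\},\qquad w=(F-1)\mathbf 1_\Omega,\qquad v=[s(R-R_c)]_+,\qquad b=[-sP(R_c)]_+ .
$$
On $\partial\Omega$ we have $R=R_c$. So $F-1$ vanishes there by (H), and $\partial F$ vanishes by (N). It follows that $w$ is $C^1$, with $\partial w=\mathbf 1_\Omega\,\partial F$.

Any segment from a point of $\Omega$ to a point outside $\Omega$ meets $\partial\Omega$. Hence $w$ inherits the bound (4.4), and $\partial w$ is locally Lipschitz. The derivative of a Lipschitz function vanishes almost everywhere on its zero set, so $\partial^2w=\mathbf 1_\Omega\,\partial^2F$ almost everywhere.

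In particular $\Box w$ has no surface term. By (2.2) and (3.1),
$$
3s\,\Box w=sP(R)\,\mathbf 1_\Omega\ge\tfrac12v-b\qquad\text{almost everywhere}. \tag{4.5}
$$
Hypothesis (H) also gives
$$
|w|^{1/k}\le A^{1/k}v . \tag{4.6}
$$

*Step 3: test functions.* For $0<\ell<\sigma\le\rho$, choose $\psi\in C_c^\infty(B_\sigma)$ with $0\le\psi\le1$, with $\psi=1$ on $B_{\sigma-\ell}$, and with first and second derivatives of size $O(\ell^{-1})$ and $O(\ell^{-2})$. By (B), $|\Box\psi|\le C\ell^{-2}$ and $\sqrt{-g}\asymp1$. Multiplying (4.5) by $\psi\sqrt{-g}$ and integrating by parts twice, we obtain
$$
\int_{B_{\sigma-\ell}}v\le\frac{C_1}{\ell^2}\int_{B_\sigma}|w|+C_1b\rho^4,\qquad C_1=C_1(K). \tag{4.7}
$$

*Step 4: iteration.* By (4.4), (4.6) and (4.7), the function $w$ satisfies the hypotheses of Lemma 1 on $B_{\rho/2}$. The parameters are
$$
m=A\epsilon^k,\qquad H=\max(H_0,A),\qquad \Lambda=A^{1/k}C_1,
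$$
with $b$ replaced by $16\Lambda b$. The condition on the radius follows from (4.1) if $C$ is large. Hence
$$
\int_{B_{\rho/4}}|w|^{1/k}\le Cb\rho^4 .
$$
We use (4.7) once more, with $\sigma=\rho/4$ and $\ell=\rho/8$:
$$
\int_{B_{\rho/8}}v\le\frac{64\,C_1m^{2\gamma}}{\rho^2}\int_{B_{\rho/4}}|w|^{1/k}+C_1b\rho^4 .
$$
By (4.1), $m^{2\gamma}/\rho^2$ is bounded, and (4.2) follows.

If $P(R_c)=0$, the two signs together give $R=R_c$ on $B_{\rho/8}$, and the metric is Einstein there by Section 2.1. ∎

### 4.3 Propagation of the Einstein condition

**Theorem 2.** *Let $g$ be a solution on a connected manifold, and let $P(R_c)=0$. Then $R_{ab}=\frac14R_cg_{ab}$ everywhere under either of the following assumptions.*

*(a) $f\in C^3$ with $f''(R_c)=0\neq f'(R_c)$, the metric is $C^4$, and $R-R_c$ vanishes at one point together with its first and second derivatives.*

*(b) (H) holds, $R$ is locally of Hölder class $C^\nu$ with $\nu>2/(k-1)$, and $R=R_c$ on a nonempty open set.*

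*Proof.* In both cases (N) holds by case 1 of Section 3.1.

(a) Normalise $f$ so that (H) holds with $k=2$ and $\gamma=1/4$. The set on which $R-R_c$ and its first two derivatives vanish is closed and nonempty. We show that it is open.

Centre $B_\rho$ at one of its points and let $\omega=\sup_{B_\rho}|\partial^2R|$, which tends to zero with $\rho$. If $\omega=0$ there is nothing to prove. Otherwise Taylor's theorem gives $|R-R_c|\le\omega\rho^2$ and $|\partial R|\le\omega\rho$. Since $|f''(R)|\le C|R-R_c|$, we have
$$
|F-1|\le C\omega^2\rho^4,\qquad|\partial F|\le C\omega^2\rho^3 .
$$
For small $\rho$, Steps 2 and 3 above apply with $b=0$. We may use Lemma 1 with $\alpha=1$ and $m=H=C\omega^2\rho^4$. Its condition on the radius becomes $\rho\ge C'\omega^{1/2}\rho$, which holds for small $\rho$.

Thus $w=0$ on $B_{\rho/2}$ for both signs, and (4.7) gives $R=R_c$ near the centre. By connectedness, $R=R_c$ everywhere.

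(b) Let $E$ be the interior of $\{R=R_c\}$, and centre $B_\rho$ at a point of $\overline E$. The derivatives of $R-R_c$ of order less than $\nu$ vanish at the centre. Hence $|R-R_c|\le\epsilon\equiv C\rho^\nu$ on $B_\rho$. Since $\nu(k-1)/2>1$, condition (4.1) holds for small $\rho$, and Theorem 1 places the centre in $E$. So $E$ is nonempty, open and closed. ∎

## 5 Reduction to General Relativity

### 5.1 Gravitational perturbations

Let $f(0)=0$ and assume (H) with $R_c=0$. Let $g_0$ be a Schwarzschild or Kerr metric on an open set $\mathcal O$. Cover a given compact subset of $\mathcal O$ by finitely many of the inner balls of Theorem 1. We find that **every solution satisfying (N) that is sufficiently $C^2$-close to $g_0$ on $\mathcal O$ is exactly Ricci-flat on that compact subset**.

For isolated systems no closeness is required. We call a spacetime *asymptotically flat* if it contains a coordinate region $\{|t|<T,\ |\mathbf x|>r_0\}$ in which $\partial g$ is bounded, and in which $g_{ab}\to\eta_{ab}$ and $R\to0$ uniformly as $|\mathbf x|\to\infty$. No rate of decay is imposed, and $T>0$ may be arbitrarily small.

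**Theorem 3.** *Let $f$ be smooth on an open interval containing $0$, with $f(0)=0$. The following are equivalent.*

*(i) $f'(0)\ne0$ and $f''(0)=0$.*

*(ii) Every connected, asymptotically flat $C^4$ solution of (2.1) is Ricci-flat.*

*Proof.* Assume (i). Then (H) holds with $R_c=0$ and $k=2$, and $P(0)=0$. Take balls of a fixed radius less than $\min(T,1)$, centred at $t=0$ and receding to infinity. They satisfy (B) with a fixed $K$, and the supremum of $|R|$ over them tends to zero. By Theorem 1, $R$ vanishes on an open set. Theorem 2(a) then gives (ii).

Conversely, suppose that (i) fails. If $f'(0)=0$, every metric with $R=0$ solves (2.1), as noted in [12]. The Reissner–Nordström metric then violates (ii).

If $f'(0)f''(0)\neq0$, normalise $f'(0)=1$. The potential $V$ in (2.3) is a smooth function of $\varphi$ near $0$, with $V=O(\varphi^2)$, and we extend it smoothly to $\mathbb R$. On $r>5M/2$ take time-symmetric data for (2.4) with spatial metric
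$$
\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2\mu(r)}r .
$$
Let $\varphi(r)$ be small, smooth, not identically zero and supported in $(3M,4M)$. The constraints reduce to the linear equation
$$
\mu'=\tfrac12r^2\big(\tfrac12N\varphi'^2+V\big).
$$
We solve it with $\mu(3M)=M$. For small $\varphi$ we have $N>0$, and the data are Schwarzschild for $r>4M$.

Smooth data for an Einstein–scalar system that satisfy the constraints have a smooth maximal globally hyperbolic development, which contains every other development [24, 25]. Here it contains the Schwarzschild domain of dependence of $\{r>4M\}$, so it is asymptotically flat. Restrict it to a connected neighbourhood of this domain and of the initial surface on which $\varphi$ is small. By Section 2.2, $g=\hat g/F$ is a smooth solution with $R=\chi\not\equiv0$. This violates (ii). ∎

Under (i), an asymptotically flat $C^4$ perturbation of a black hole has no scalar part at any amplitude. The Regge–Wheeler equation is then just the linearisation of an exact reduction to GR. Birkhoff's theorem also follows for asymptotically flat $C^4$ solutions, without the hypothesis $R=0$ of [19].

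### 5.2 Scalar perturbations

Theorem 1 also constrains theories in which the scalar mode does propagate. Let $f_*\in C^3$ satisfy
$$
f_*(0)=0,\qquad f_*'(0)=1,\qquad f_*''(0)=0,\qquad f_*'''(0)\ne0 .
$$

**Corollary 1.** *Given $K$ and $\rho\le1$, there are constants $\epsilon_1,C>0$ and a $C^3$-neighbourhood $\mathcal U$ of $f_*$ with the following property. Let $f\in\mathcal U$ with $f(0)=0$. Every solution satisfying (B) and $|R|\le\epsilon_1$ on $B_\rho$ obeys*
$$
\int_{B_{\rho/8}}|R|\,d^4x\le C\,|f''(0)| . \tag{5.1}
$$
*If $f''(0)\neq0$, then also $R/R_c\le1$ pointwise on $B_{\rho/8}$, where $R_c$ is the zero of $f''$ nearest the origin.*

*Proof.* On a fixed interval about $0$ we have $|f'''|\asymp1$, uniformly over a small $\mathcal U$. Hence $f''$ has a unique zero $R_c$ in that interval, and $|R_c|\le C|f''(0)|$. After normalisation, (H) holds with $k=2$ and a uniform $A$. Condition (N) holds by case 2 of Section 3.1.

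Since $P(0)=0$ and $P'=f'-Rf''$ is close to $1$, the number $P(R_c)$ has the sign and the size of $R_c$. Choose $\epsilon_1$ so that $\epsilon=2\epsilon_1$ satisfies $\epsilon\le\epsilon_0$ and (4.1). Then shrink $\mathcal U$ so that $|R_c|\le\epsilon_1$.

Adding the two inequalities (4.2) gives (5.1). The inequality whose right-hand side vanishes gives $R/R_c\le1$. ∎

An example is
$$
f=R+\beta R^2+aR^3,\qquad R_c=-\frac{\beta}{3a},\qquad U^2=\frac1{6\beta}, \tag{5.2}
$$
with $a\neq0$ fixed and $\beta>0$ small. The black hole is linearly stable [7], and the linear equations allow any amplitude. By (5.1), however, a solution that stays within a $\beta$-independent $C^2$-distance of Schwarzschild has mean scalar amplitude $O(U^{-2})$.

### 5.3 Black hole stability

Suppose that (i) of Theorem 3 holds. A smooth, globally hyperbolic, asymptotically flat solution is then Ricci-flat. It therefore embeds in the maximal Einstein development of its induced metric and second fundamental form [24]. Conversely, that development solves (2.1).

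The nonlinear stability theorems of GR for Schwarzschild [26] and slowly rotating Kerr [27] thus describe every smooth asymptotically flat $f(R)$ evolution of the data that they cover. There is no second evolution in which a scalar mode appears.

The same argument restricts the admissible data. If $R\ne0$ at some point of the initial surface, there is no connected asymptotically flat $C^4$ development at all, however short its duration.

## 6 Solutions to the perturbation equations

We now show that the hypotheses above cannot be relaxed. We take
$$
\hat g=-e^{2\delta}N\,du^2+2e^\delta\,du\,dr+r^2d\Omega^2,\qquad N=1-\frac{2\mu}r,
$$
where $u$ is advanced time and $\delta$, $\mu$, $\varphi$ depend only on $r$. Put $q=r^2e^\delta$ and $n=1/(qN)$. Where $N\neq0$, the system (2.4) reduces to
$$
\varphi'=np,\qquad p'=qW,\qquad\delta'=\tfrac12r\varphi'^2,\qquad\mu'=\tfrac12r^2\big(\tfrac12N\varphi'^2+V\big). \tag{6.1}
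$$
In the solutions below, the angular equation follows from the Bianchi identity where the solution is smooth, and by continuity at the remaining isolated radii.

Unless stated otherwise, $f$ is smooth with $f(0)=0$ and
$$
f'(R)=1+aR^k+O(R^{k+1}),\qquad a\ne0,
$$
for an integer $k\ge2$. To leading order,
$$
\varphi\simeq\sqrt{\tfrac32}\,a\chi^k,\qquad W\simeq\frac{\chi}{\sqrt6},\qquad V\simeq\frac{ak}{2(k+1)}\chi^{k+1}.
$$
On each side of $\chi=0$, the variable $\chi$ is a smooth function of $|\varphi|^{1/k}$.

### 6.1 Oscillating solutions

Suppose that $\chi\mapsto\varphi$ is invertible near $0$ and that $V$ has one sign there. Choose a compact interval $I\subset(0,\infty)$ on which $1-2M/r$ has the opposite sign. At an interior point $r_1$ prescribe
$$
\varphi=0,\qquad p=\lambda,\qquad\delta=0,\qquad\mu=M .
$$
Peano's theorem gives a local solution of (6.1). Define
$$
\mathcal E=\tfrac12|n|p^2+q|V| .
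$$
Since $nV\le0$, the terms containing $W$ cancel in its derivative:
$$
\mathcal E'=\tfrac12|n|'p^2+q'|V| .
$$
As long as the solution stays near Schwarzschild, it follows that $|\mathcal E'|+|\delta'|+|\mu'|\le C\mathcal E$. By Gronwall's inequality, for small $\lambda\neq0$ the solution extends over $I$ with $\mathcal E\asymp\lambda^2$.

**Odd $k$.** Here $V$ has the sign of $a$. So $I$ lies outside the horizon if $a<0$ and inside it if $a>0$.

Since $\mathcal E>0$, every zero of $\varphi$ is simple. Hence $R\in C^{1/k}$, and $|R|\asymp|r-r_1|^{1/k}$ near $r_1$. By (6.1), these solutions tend to Schwarzschild in $C^2$ as $\lambda\to0$, although none of them is Ricci-flat near $r_1$.

Condition (N) therefore cannot be dropped from Theorem 1, and the Hölder threshold $1/k$ is exact.

**The theory (5.2).** For $|\chi|\le|R_c|/2$ we have $\beta\le f''\le3\beta$. Uniformly in small $\beta>0$, therefore,
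$$
|\varphi|\asymp\beta|\chi|,\qquad V\asymp\varphi W\asymp\beta\chi^2 .
$$
Take $\lambda^2=c\beta R_c^2$ with $c$ small and fixed. The bound on $\mathcal E$ then keeps $|\chi|\le|R_c|/2$ on $I$.

Integrate the identity $(\varphi p)'=-|n|p^2+q\varphi W$ over any fixed subinterval. The boundary terms are $O(\beta^{1/2}\lambda^2)$. Together with $\mathcal E\asymp\lambda^2$, this gives $\int V\,dr\asymp\lambda^2$ for small $\beta$.

Hence $\int R^2\,dr\asymp R_c^2$. Since $|R|\le|R_c|$, we obtain $\int|R|\,dr\asymp|R_c|\asymp f''(0)$. So (5.1) has the optimal order.

### 6.2 Solutions that branch off Schwarzschild

Choose a radius $r_1\ne2M$ and a sign $s=\pm1$ such that
$$
a\,s^{k+1}(1-2M/r_1)>0 .
$$
For even $k$, this is possible at every such radius. We work on the branch $s\chi\ge0$. At $r_1$ we prescribe $|\varphi|=\lambda>0$, $p=\delta=0$ and $\mu=M$.

Put $x=r_1-r$, $y=|\varphi|$ and $z=|p|$. By the choice of sign, (6.1) gives, for $x\geq0$,
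$$
\frac{dy}{dx}=|n|z\asymp z,\qquad\frac{dz}{dx}=q|W|\asymp y^{1/k}.
$$
For small $\lambda$, the solutions exist with uniform bounds on an interval $0\le x\le d$ independent of $\lambda$. Integrating $z\,dz\asymp y^{1/k}dy$ yields
$$
z^2\asymp y^{1+1/k}-\lambda^{1+1/k}\ge(y-\lambda)^{1+1/k}.
$$
Thus $dy/dx\ge c\,(y-\lambda)^{1-\gamma}$. Since $y>\lambda$ for $x>0$, we get $y\ge c'x^{1/\gamma}$ uniformly in $\lambda$.

By the Arzelà–Ascoli theorem, a subsequence converges as $\lambda\to0$. The limit is a nontrivial solution with $\varphi=p=0$ at $r_1$. It satisfies $z^2\asymp y^{1+1/k}$, and therefore
$$
y\asymp x^{2k/(k-1)},\qquad|R|\asymp x^{2/(k-1)},\qquad|dR/dx|\le Cx^{2/(k-1)-1}. \tag{6.2}
$$
We extend it by the Schwarzschild metric to $r\ge r_1$. The result is a connected, asymptotically flat solution on $r>r_1-d$ that is not Ricci-flat. Its profile is of the compacton type familiar from scalar fields with non-smooth potentials [28].

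For $k=2$ we also have $d^2y/dx^2=O(x^2)$. Hence $d^2R/dx^2$ is bounded and $R\in C^{1,1}$. Equations (6.1) then give $\varphi,\delta,\mu\in C^{3,1}$, so the metric is $C^{3,1}$. For $k\ge3$, (6.2) gives $R\in C^{2/(k-1)}$, which means Lipschitz when $k=3$.

These solutions have three consequences.

- When $f'''(0)\neq0$, the class $C^4$ in Theorems 2(a) and 3 cannot be replaced by $C^{3,1}$.
- The threshold $2/(k-1)$ in Theorem 2(b) is exact.
- On balls centred at $r_1$ we have $\rho\asymp\epsilon^{(k-1)/2}$. So condition (4.1) is optimal, apart from the logarithm.

If $r_1<2M$, the solution contains the entire Schwarzschild exterior and departs from Schwarzschild on a spacelike surface inside the black hole. Below the regularity threshold, the past therefore does not determine the future.

## 7 Discussion

We have extended the reduction of black hole perturbations in $f(R)$ gravity from the linearised to the exact equations, in the theories for which such an exact reduction to GR is possible. Theorem 3 identifies them as those with $f'(0)\neq0$ and $f''(0)=0$.

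Let $f^{(k+1)}(0)$ be the first nonzero derivative beyond $f'(0)\neq0$. The solutions with $R\not\equiv0$ that are arbitrarily $C^2$-close to Schwarzschild on a fixed region are then as follows.

| Order | Solutions with $R\not\equiv0$ on the inner region |
|---|---|
| $k=1$ | Smooth ones exist, and their linear theory is that of [7]. |
| $k$ even | There are none, even with merely continuous curvature. |
| $k\ge3$ odd | They exist on suitable regions with $R\in C^{1/k}$, but with no better Hölder exponent. |

Theorems 1 and 2 allow $R_c\ne0$, so they apply equally to Kerr–(anti-)de Sitter backgrounds with $f''(R_c)=0$. Continuous, bounded, trace-free matter such as a Maxwell field leaves (2.2) unchanged and adds only a bounded term to (4.3). The conclusions about $R$ therefore persist in its presence.

The results have limits. They are a priori statements, and give no existence theory for the less regular solutions of odd order. They do not prove nonlinear stability in theories such as $R+\beta R^2$, where $f''$ has no zero. For the dark energy models mentioned in Section 1, they concern the vacuum $R=0$ rather than the high-curvature regime used in cosmology. We also do not know whether the logarithm in (4.1) can be removed.
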